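\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Threshold and life times for the transition to synchrony in chiral active particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I prove that deterministic chiral active discs, interacting only by elastic repulsion, can synchronize spontaneously and permanently. For $N$ stiff, frequently colliding discs, the dynamics reduces to a solvable system. Synchrony develops if the ratio of collective to internal energy exceeds $2/N$. For large $N$, a fraction $e^{-2}$ of isotropic random initial states lies above this threshold. These states synchronize abruptly, after an explicitly distributed time that is only linear in $N$. In the opposite limit of strong activity, the life time of disorder is proved to be at least exponential in $N$. In the first limit, any resonant force induces the transition in a time bounded independently of $N$.
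\end{abstract}

\section{Introduction}

Chiral active particles propel themselves along circles \cite{Bechinger}. Each of them is thus an oscillator, and collective motion amounts to synchronization. Pikovsky \cite{Pik21} found that synchrony can appear without noise and without aligning forces. In his simulations, elastic discs collide chaotically for a long time and then suddenly cease to collide. For up to about $30$ discs, the mean life time of chaos fits $e^{BN}$ with $B\approx0.3$.

Order caused by repulsion has also been observed for overdamped circle swimmers \cite{Lei} and for homing particles \cite{Casiulis}. For non-chiral discs it has been studied with Boltzmann equations, which assume molecular chaos \cite{Hanke,Lam}. Ref.~\cite{Lam} finds coexisting isotropic and polar states in this way. Equations for the mean velocity and the temperature were derived in Ref.~\cite{Rom} for the friction law used below, with explicit alignment and an approximate moment closure. To my knowledge, neither the transition of Ref.~\cite{Pik21} nor a law for its life time has been derived from the equations of motion.

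Here I give such derivations in two limits of that model, which is defined in Section~\ref{sec:model}. The main result, in Section~\ref{sec:spont}, concerns frequent collisions. It gives an exact threshold and an exact life time for every $N$, and shows that synchrony, once reached, lasts forever. With probability bounded away from zero, the life time is linear in $N$. In the same section I prove an exponential lower bound in the limit of strong activity. Section~\ref{sec:driven} treats periodic forcing, and Section~\ref{sec:con} states what remains open.

\section{Model formulation}\label{sec:model}

Consider $N\ge2$ particles on an $L\times L$ torus, with density $\rho=N/L^2$. Positions $z_j$ and velocities $w_j$ are complex numbers, and $a\cdot b=\mathrm{Re}(a\bar b)$. With unit mass and unit steady speed, the equations are
\begin{equation}\label{model}
\dot z_j=w_j,\qquad \dot w_j=i\omega w_j+g_j+F_j+f(t),\qquad g_j=\mu(1-|w_j|^2)w_j .
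\end{equation}
This is the Stuart--Landau model described in Ref.~\cite{Pik21}, whose displayed equation omits the last factor of $g_j$. Here $\mu,\omega>0$, and $f$ is a bounded continuous external force. The repulsion is $F_j=-\nabla_jU$, where $U=\sum_{j<k}V(\ell_{jk})$, the $\ell_{jk}$ are the distances, and
\begin{equation}
V(\ell)=\epsilon\,[(\sigma/\ell)^6-1]^2\quad(\ell\le\sigma),\qquad V(\ell)=0\quad(\ell>\sigma),
\end{equation}
with $\sigma<L/2$.

Let $\av{\cdot}$ denote the average over particles, and put
\[
p=\av{w},\qquad u_j=w_j-p,\qquad q=|p|^2,\qquad S=\av{|u|^2}+2U/N .
\]
Thus $q/2$ and $S/2$ are the collective and internal energies per particle. The repulsion drops out of their evolution:
\begin{equation}\label{exact}
\dot p=i\omega p+\av{g}+f,\qquad \dot S=2\av{u\cdot g}.
\end{equation}
The sum $h=q+S$ obeys
\begin{equation}\label{hbound}
\dot h=2\mu\av{|w|^2-|w|^4}+2p\cdot f\le\mu/2+2|f|\sqrt h,
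\end{equation}
so solutions exist for all $t\ge0$.

I use the order parameter and the life time
\[
R=\sqrt{q/(q+S)},\qquad T_r=\inf\{t\ge0:R(t)\ge r\},\qquad 0<r<1 .
\]
For non-overlapping discs of unit speed, $R$ is the Kuramoto order parameter. In terms of $y=q/S$, the level $R=r$ is $y_r=r^2/(1-r^2)$. The time of the last collision is less suitable for exact statements, because it is infinite on an open set of initial states (Section~\ref{sec:residual}).

By the \emph{limit of frequent collisions} I mean
\begin{equation}\label{limit}
L\to0,\quad\epsilon\to\infty,\qquad\text{with } N,\ \mu,\ \omega\text{ and } D=\sigma/L<1/N\text{ fixed}.
\end{equation}
No relation between $L$ and $\epsilon$ is required. After a change of units, this is the same as keeping the box and the discs fixed, stiffening the discs, and letting $\mu,\omega\to0$ in a fixed ratio.

In this limit the initial state $X=(z_j/L,w_j)_{j\le N}$ is drawn from an arbitrary fixed probability density supported on non-overlapping configurations. I call the initial data \emph{isotropic} if the velocities are independent, with a common rotation-invariant density that has finite variance and does not depend on $N$. Limits $N\to\infty$ are always taken after \eqref{limit}.

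\section{Chaotic state and spontaneous synchronization}\label{sec:spont}

\subsection{Averaging over the chaotic state}

I use two known facts about passive hard discs of diameter $D$ on the unit torus.
\begin{enumerate}
\item[(i)] Almost every trajectory has finitely many collisions in bounded time, all binary and non-grazing \cite{CIP}.
\item[(ii)] If the interior of the configuration space is connected, then the flow with fixed energy and zero momentum, taken modulo common translations, is ergodic. This is the Boltzmann--Sinai hypothesis, whose proof was completed by Sim\'anyi \cite{Sim}.
\end{enumerate}
Connectedness holds for $ND<1$. Indeed, the gaps between cyclically consecutive abscissas can be changed linearly to $1/N$ without creating contacts. The discs can then be rearranged along vertical and horizontal lanes.

\begin{theorem}\label{th:av}
Let $a=2/N$. In the limit \eqref{limit}, $(p,S)$ converges in probability, uniformly on bounded time intervals, to the solution of
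\begin{equation}\label{avg}
\dot p=i\omega p+\mu(1-q-2S)p+f,\qquad
\dot S=2\mu\,[1-2q-(2-a)S]\,S
\end{equation}
with the same initial value.
\end{theorem}

The proof follows Anosov's averaging method \cite{Anosov}, which Wright \cite{Wright} adapted to a piston driven by billiard particles.

\begin{proof}
\emph{Step 1: the averages.} For hard discs with given $Y=(p,S)$, the Liouville measure makes $(u_j)$ uniform on the sphere $\sum u_j=0$, $\sum|u_j|^2=NS$. Hence $u_j/\sqrt{(N-1)S}$ is distributed as one coordinate of a uniform unit vector in $\mathbb C^{N-1}$. It is isotropic, and
\[
\EE|u_j|^2=S,\qquad \EE|u_j|^4=(N-1)^2S^2\frac{2}{(N-1)N}=(2-a)S^2 .
\]
Insert $g_j=\mu(1-q-2p\cdot u_j-|u_j|^2)(p+u_j)$ into \eqref{exact}. Odd moments vanish and $\EE(p\cdot u_j)u_j=Sp/2$, so averaging gives \eqref{avg}.

Let $Q(X)$ be the difference between the right sides of \eqref{exact} and \eqref{avg}. It is a polynomial in the velocities and $S$. By (ii), Galilean invariance and Birkhoff's theorem, the hard-disc flow $\Phi_s$ satisfies
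\begin{equation}\label{birk}
\frac1\tau\int_0^\tau Q(\Phi_sX)\,ds\to0\quad(\tau\to\infty)\qquad\text{for almost every }X.
\end{equation}

\emph{Step 2: short times.} In the variables $x_j=z_j/L$ and $s=t/L$, all forces except the repulsion are $O(L)$. Take an initial state as in (i). During a binary encounter the overlap $\delta=D-|x_j-x_k|$ has $\epsilon\delta^2=O(1)$ by \eqref{hbound}. Therefore
\[
\delta''=-144\,\epsilon D^{-2}\delta+O(1).
\]
A non-grazing encounter thus lasts for a time $O(\epsilon^{-1/2})$. Up to $o(1)$, it reverses the normal relative velocity and preserves the other velocity components. By induction over the collisions, the solution converges to $\Phi_sX$ at every $s$ that is not a collision time.

\emph{Step 3: a density bound.} Fix $t_1$. After discarding an event of arbitrarily small probability, we may assume that the initial density is bounded and that $h(0)$ is bounded. By \eqref{hbound}, $h\le h_1$ on $[0,t_1+1]$, with $h_1$ independent of $L$ and $\epsilon$. The vector field is locally Lipschitz, with divergence
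\[
\mu\sum_j(2-4|w_j|^2)\ge-4\mu Nh_1 .
\]
By Liouville's formula, the density of $X(t)$ on this interval is at most a constant $M$, again independent of $L$ and $\epsilon$.

\emph{Step 4: long times.} Let $A(X,t)$ be the average of $Q$ over $[t,t+L\tau]$ along the solution that is at $X$ at time $t$. Then
\[
\EE\sup_{t\le t_1}\Big|\int_0^tQ(X(t'))\,dt'\Big|
\le O(L\tau)+M\int_0^{t_1}\!\!\int_{h\le h_1}|A(X,t)|\,dX\,dt .
\]
The integrand is bounded. The overlapping states with $h\le h_1$ have vanishing volume as $\epsilon\to\infty$. For almost all other states, Step 2 shows that $A$ tends to the average in \eqref{birk}. Take the limit \eqref{limit} and then $\tau\to\infty$. By dominated convergence the left side tends to zero. Solutions of \eqref{avg} also obey the inequality in \eqref{hbound}, so Gronwall's lemma completes the proof.
\end{proof}

\subsection{Threshold and life time}

For the rest of Section~\ref{sec:spont}, $f=0$. A subscript $0$ marks initial values.

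\begin{theorem}\label{th:life}
Let $q_0,S_0>0$.
\begin{enumerate}
\item[(a)] If $y_0<2/N$, the solution of \eqref{avg} tends to the disordered state $q=0$, $S=N/(2N-2)$. If $y_0>2/N$, it tends to the synchronous state $q=1$, $S=0$.
\item[(b)] In the limit \eqref{limit}, $T_r\to\infty$ in probability on the event $y_0<\min(2/N,y_r)$. On the event $2/N<y_0<y_r$,
\begin{equation}\label{life}
T_r\to\frac1{2\mu}\ln\left[1+\frac{y_0^{N-1}}{S_0\,(y_0-2/N)^{N+1}}
\int_{y_0}^{y_r}\Big(1-\frac2{Ny}\Big)^N dy\right]
\end{equation}
in probability.
\item[(c)] For isotropic data, every $r\in(0,1)$ and every $t>0$,
\begin{equation}\label{law}
\lim_{N\to\infty}\ \lim_{L\to0,\ \epsilon\to\infty}\PP(T_r\le Nt)=\exp\Big(-\frac{2}{1-e^{-2\mu t}}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
In the variables $y$ and $v=1/S$, system \eqref{avg} becomes
\begin{equation}\label{yv}
\dot y=2\mu\,\frac{y(y-a)}{v},\qquad \dot v=2\mu(2y+2-a-v).
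\end{equation}
If $y_0<a$, then $y$ decreases and $v$ stays bounded. Hence $y\to0$ and $v\to2-a$.

If $y_0>a$, then $y$ increases and can replace time. With $\Theta=e^{2\mu t}$,
\[
\frac{d\ln(\Theta v)}{dy}=\frac{2y+2-a}{y(y-a)}=\frac{N+1}{y-a}-\frac{N-1}{y}.
\]
Let $K$ be the factor in front of the integral in \eqref{life}. Integration gives
\[
\Theta v=K\frac{(y-a)^{N+1}}{y^{N-1}},\qquad
\frac{d\Theta}{dy}=\frac{\Theta v}{y(y-a)}=K\Big(1-\frac ay\Big)^N .
\]
As $t\to\infty$ it follows that $y\to\infty$, $\Theta\sim Ky$ and $v\sim y$. Thus $S\to0$ and $q=y/v\to1$, which proves (a).

A second integration shows that the averaged solution reaches $y_r$ at the time \eqref{life}. Since $y$ is strictly monotone in both cases, Theorem~\ref{th:av} gives (b).

For isotropic data, $S_0$ tends to a positive constant as $N\to\infty$. By the central limit theorem, $\eta=Ny_0$ converges in law to an exponential variable of mean one. For $\eta>2$,
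\[
\ln K=-(N+1)\ln(1-2/\eta)+2\ln(N/\eta)-\ln S_0,
\]
and the integral in \eqref{life} tends to $\Psi_r=\int_0^{y_r}e^{-2/y}dy$. Hence $T_r/N$ is asymptotically $-\ln(1-2/\eta)/(2\mu)$. This is at most $t$ exactly when $\eta\ge2/(1-e^{-2\mu t})$, which proves (c).
\end{proof}

The distribution \eqref{law} has total mass $e^{-2}\approx0.135$. Escape from chaos at a constant rate $e^{-BN}$ would instead give zero on its right side. For centered isotropic Gaussian velocities, $y_0$ is a ratio of independent Gamma variables with shapes $1$ and $N-1$. Thus, for every $N$,
\begin{equation}\label{gauss}
\PP(y_0>2/N)=(1+2/N)^{1-N}>e^{-2}.
\end{equation}

Formula \eqref{life} also shows that the transition is abrupt. The waiting time is of order $N$, while the subsequent rise from level $r$ to level $r'$ takes a time that tends to $\ln(\Psi_{r'}/\Psi_r)/(2\mu)$. This depends neither on $N$ nor on the initial state.

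If the common velocity distribution has a nonzero mean, however small, then $y_0$ has a positive limit and $K$ stays bounded. The transition then occurs with probability tending to one, in a time of order one.

\subsection{Permanence of synchrony}

Averaging covers only bounded times, and collisions become slow as the relative velocities decay. A separate argument is needed to exclude a return to disorder. Measure the distance from synchrony by
\[
E=(|p|-1)^2+S .
\]

\begin{theorem}\label{th:perm}
Fix $N$, $D<1/N$ and $\mu,\omega,\epsilon_0>0$. There is $\kappa\in(0,1)$ such that, for all $L\le\kappa/2$ and $\epsilon\ge\epsilon_0$, every solution with $E(0)\le\kappa$ satisfies
\begin{equation}\label{perm}
E(t)\le2\max\{(1-\kappa)^{\lfloor t\rfloor}E(0),\ 2L^2/\kappa\}\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

The mechanism relies on chirality. To leading order, only velocity deviations parallel to $p$ are damped. Discs could avoid this damping by sliding past each other in lanes perpendicular to $p$. But $p$ rotates, and lanes of irrational slope do not fit on a torus.

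\begin{proof}
\emph{Step 1: dissipation.} For $E\le1/4$ put $\hat p=p/|p|$, $b_j=w_j-\hat p$ and $\beta_j=b_j\cdot\hat p$. Then $E=\av{|b|^2}+2U/N=h-2|p|+1$, and
\begin{equation}\label{diss}
\dot E=2\av{b\cdot g}=-2\mu\av{(2\beta+|b|^2)(\beta+|b|^2)}
\le-2\mu\av{\beta^2}+\tfrac52\mu NE^2 .
\end{equation}
Here I used $\beta^2+3\beta|b|^2+|b|^4\ge-\frac54|b|^4$ and $\av{|b|^4}\le NE^2$.

I claim that, for all sufficiently small $\kappa$,
\begin{equation}\label{claim}
L^2/\kappa\le E(0)\le\kappa\quad\Longrightarrow\quad E(1)\le(1-\kappa)E(0).
\end{equation}
By \eqref{diss}, a value $E\le\kappa$ can at most double in unit time when $\kappa$ is small. The claim therefore gives, inductively,
\[
E(n+1)\le\max\{(1-\kappa)E(n),\,2L^2/\kappa\}\le\kappa,
\]
and \eqref{perm} follows.

Suppose the claim fails. Then there are solutions with parameters $L_n$ and $\epsilon_n\ge\epsilon_0$ such that
\[
E_n:=E(0)\to0,\qquad \tau_n:=L_n/\sqrt{E_n}\to0,\qquad E(1)\ge(1-o(1))E_n .
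\]
Inequality \eqref{diss} implies that $E(t)/E_n\to1$ uniformly on $[0,1]$, and that
\[
\varepsilon_n:=E_n^{-1}\int_0^1\av{\beta^2}\,dt\to0 .
\]
Below I pass to subsequences as needed.

\emph{Step 2: an irrational direction.} Since $\dot p=i\omega p+O(\sqrt{E_n})$, the direction $\hat p(t)$ converges uniformly to $e^{i(\omega t+\varphi)}$ for some $\varphi$. Choose a compact set $J\subset[0,\frac12]$ of positive measure on which this direction has irrational slope. Choose $M_n\to\infty$ with $M_n\tau_n\to0$ and $M_n\varepsilon_n\to0$. Averaging over starting times in $J$ gives $t_n\in J$ with
\begin{equation}\label{smallbeta}
E_n^{-1}\int_0^{M_n}\av{\beta^2}(t_n+\tau_ns)\,ds\le M_n\varepsilon_n/|J|\to0 .
\end{equation}
We may assume that $t_n$ converges in $J$. Then $\hat p(t_n+\tau_ns)\to e_*$ for bounded $s$, where $e_*$ is a fixed unit vector of irrational slope.

\emph{Step 3: a limiting motion.} Let $\xi_j(s)$ be the position at time $t_n+\tau_ns$, in units of $L_n$ and in the frame moving with velocity $p$. Lift it to the plane with $\xi_j(0)$ in the unit square. Then
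\begin{equation}\label{xi}
\xi_j'=u_j/\sqrt{E_n},\qquad \xi_j''=\sum_k\lambda_{jk}n_{jk}+O(\tau_n).
\end{equation}
Here $\lambda_{jk}=L_n|V'(\ell_{jk})|/E_n\ge0$, and $n_{jk}$ is the unit vector from the nearest image of disc $k$ to disc $j$.

The velocities $\xi_j'$ are bounded, so the paths converge locally uniformly. Since $U\le NE/2$, the rescaled overlaps are $O(\sqrt{E_n/\epsilon_0})$. The limiting discs therefore never overlap.

Consider the limiting configuration at a time $s_0$. A cycle of touching discs has length at most $ND<1$, so it cannot wind around the torus. Each cluster can thus be unfolded in the plane, giving points $A_j$ with
\begin{equation}\label{unfold}
A_j-A_k=D\,n_{jk}(s_0)\qquad\text{for all touching pairs.}
\end{equation}
For $s$ near $s_0$ and large $n$, only these pairs interact, and $(A_j-A_k)\cdot n_{jk}\ge D/2$. Take the scalar product of the second equation in \eqref{xi} with $A_j$, sum over $j$ and integrate. This shows that the $\lambda_{jk}$ are bounded in $L^1_{\rm loc}$.

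Hence the $\lambda_{jk}$ converge weakly to nonnegative measures supported on the contact times. The $\xi_j'$ have locally bounded variation, so they converge in $L^2_{\rm loc}$ by Helly's theorem.

Convexity gives $V(\ell)\le(\sigma-\ell)|V'(\ell)|$ for $\ell\le\sigma$. As the overlaps vanish, $U/E_n\to0$ in $L^1_{\rm loc}$. Moreover, $|p|-1=\av{\beta}$ and $u_j\cdot\hat p=\beta_j-\av{\beta}$. By \eqref{smallbeta} and $E/E_n\to1$, the limit satisfies, for $s>0$,
\begin{equation}\label{lim}
\xi_j''=\sum_k\lambda_{jk}n_{jk},\qquad \sum_j|\xi_j'|^2=N,\qquad
\sum_j\xi_j'=0,\qquad \xi_j'\cdot e_*=0 .
\end{equation}
The first identity holds for measures, and the others hold almost everywhere.

\emph{Step 4: no such motion exists.} Let $\Lambda=\sum_{j<k}\lambda_{jk}$ and $\alpha_{jk}=d\lambda_{jk}/d\Lambda$. For $\Lambda$-almost every $s$, \eqref{lim} gives $\sum_k\alpha_{jk}\,n_{jk}\cdot e_*=0$ for all $j$. Multiply by $A_j\cdot e_*$, with $A_j$ from \eqref{unfold} at this time, and sum:
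\[
\sum_{j<k}\alpha_{jk}(n_{jk}\cdot e_*)^2=0 .
\]
So every contact that carries force has $n_{jk}\cdot e_*=0$.

The heights $\xi_j\cdot e_*$ are constant. Call two discs equivalent if their heights differ by $m\cdot e_*$ for some $m\in\mathbb Z^2$. Shift the lifts by lattice vectors so that equivalent discs have equal heights. At a contact that carries force, $Dn_{jk}=\xi_j-\xi_k+m$ with $m\in\mathbb Z^2$. Taking the product with $e_*$ shows that $j$ and $k$ are equivalent, and hence that $m\cdot e_*=0$. Irrationality forces $m=0$.

The virial identity now reads
\[
\tfrac12\Big(\sum_j|\xi_j|^2\Big)''=N+D\Lambda\ge N .
\]
Since $\sum\xi_j$ is constant, some difference $\xi_j-\xi_k$ is unbounded. It moves continuously on a line perpendicular to $e_*$, so it covers a half-line. This half-line is dense on the torus, so discs $j$ and $k$ overlap at some time. This contradiction proves \eqref{claim}.
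\end{proof}

On the event $y_0>2/N$, Theorems~\ref{th:av} and~\ref{th:life} bring the system into the region $E\le\kappa$, apart from a set of vanishing probability. Theorem~\ref{th:perm} then gives
\[
\limsup_{t\to\infty}E(t)\le4L^2/\kappa .
\]
In particular, by \eqref{gauss}, \emph{for every $N$ and $D<1/N$, all sufficiently small $L$ and all sufficiently large $\epsilon$, Gaussian initial data synchronize permanently with probability greater than $e^{-2}$.}

The order $L^2$ in \eqref{perm} cannot be improved. Well separated discs whose phases differ by a small multiple of $\omega L$ never touch, and they keep these phase differences.

\subsection{Exponential life times at strong activity}

I now leave the limit \eqref{limit} and let $\mu\to\infty$, with all other parameters fixed. Pikovsky \cite{Pik23} showed that identical interacting particles have conservative dynamics in this overactive limit. I combine this observation with a large-deviation estimate. Let $I_0$ be the modified Bessel function, and assume $\phi=\pi\rho\sigma^2<1$, as in the simulations of Ref.~\cite{Pik21}.

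\begin{theorem}\label{th:exp}
Start with unit speeds, independent uniform phases and, independently, positions with density proportional to $e^{-U}$. Put $\nu=2\pi\rho\sigma/(1-\phi)$. For all $t,\lambda>0$,
\begin{equation}\label{expb}
\limsup_{\mu\to\infty}\PP(T_r\le t)\le(1+\lambda\nu Nt)\,\frac{I_0(\lambda)^N}{I_0(\lambda Nr)} .
\end{equation}
In particular, at fixed $\rho$ and $\sigma$, the left side with $t=e^{BN}$ is exponentially small in $N$ whenever
\[
B<B(r):=\max_{\lambda>0}\,[\lambda r-\ln I_0(\lambda)] .
\]
Here $B(r)\ge r^2$, and $B(r)\to\infty$ as $r\to1$.
\end{theorem}

\begin{proof}
Write $w_j=c_je_j$ with $e_j=e^{i\theta_j}$. Then
\begin{equation}\label{polar}
\dot z_j=c_je_j,\qquad \dot\theta_j=\omega+F_j\cdot(ie_j)/c_j,\qquad
\dot c_j=\mu(1-c_j^2)c_j+F_j\cdot e_j .
\end{equation}
Call the first two equations, with $c_j=1$, the reduced system. Its divergence is $-\sum F_j\cdot e_j=\dot U$. It therefore preserves the initial measure $e^{-U}dz\,d\theta$ as long as its solutions exist.

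Let $Z_N=\int e^{-U}dz$. Inserting one disc away from the others gives $Z_N\ge L^2(1-\phi)Z_{N-1}$. Dropping all interactions of disc 1 except that with disc 2 gives
\[
\int|V'(\ell_{12})|e^{-U}dz\le Z_{N-1}\int_0^\sigma|V'|e^{-V}2\pi\ell\,d\ell\le2\pi\sigma Z_{N-1}.
\]
Hence $\EE\sum|F_j|\le\nu N$. Since $|\dot U|\le\sum|F_j|$, the expected variation of $U$ up to time $t$, or up to an earlier singularity, is at most $\nu Nt$. So $U$ is almost surely locally bounded, and the reduced solution is global.

Next consider
\[
G=I_0\Big(\lambda\Big|\sum_je_j\Big|\Big)=\frac1{2\pi}\int_0^{2\pi}e^{\lambda\sum_j\cos(\theta_j-\psi)}d\psi .
\]
It satisfies $\EE G=I_0(\lambda)^N$, $|\partial G/\partial\theta_j|\le\lambda G$ and $\sum_j\partial G/\partial\theta_j=0$. Thus $|\dot G|\le\lambda G\sum|F_j|$. Phases and positions are independent under the invariant measure, so
\[
\EE\max_{[0,t]}G\le(1+\lambda\nu Nt)\,I_0(\lambda)^N .
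\]
By Markov's inequality, the right side of \eqref{expb} bounds the probability that $\max_{[0,t]}|\av{e_j}|\ge r$ in the reduced system.

To return to finite $\mu$, fix a global reduced solution. Stop the full solution if $U$ exceeds by one its maximum along the reduced solution on $[0,t]$. Until then the forces are bounded and Lipschitz, and \eqref{polar} gives $c_j=1+O(1/\mu)$. By Gronwall's lemma the two solutions differ by $O(1/\mu)$, so for large $\mu$ no stopping occurs. Since $R\le|p|/\av{|w|^2}^{1/2}$, and this ratio converges uniformly to $|\av{e_j}|$, Fatou's lemma gives \eqref{expb}.

The remaining statements follow from $I_0(x)\sim e^x/\sqrt{2\pi x}$ and $I_0(x)\le e^{x^2/4}$.
\end{proof}

If the positions are instead uniform over non-overlapping configurations, their density is at most $(1-\phi)^{-N}$ times the one above. The theorem then holds with the exponent $B(r)+\ln(1-\phi)$, which is positive for $r$ close to one.

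\subsection{Residual collisions}\label{sec:residual}

Collisions need not stop at a finite time, even close to synchrony. This holds without any limit, and in particular for the parameters of Ref.~\cite{Pik21}.

\begin{proposition}
Suppose there is a configuration in which discs 1 and 2 touch and all other pairs are strictly apart. For all $\mu,\omega,\epsilon>0$, there is an open set of initial states whose solutions have a collision in every period. It contains non-overlapping states with unit speeds.
\end{proposition}

\begin{proof}
Let $z_1-z_2=\sigma n$ in this configuration. For a small fixed $\alpha>0$, take $w_{1,2}=ne^{\mp i\alpha}$ and $w_j=n$ for the other discs. In the resulting reference solution,
\[
z_1-z_2=n\,[\sigma+2\omega^{-1}\sin\alpha\,(1-e^{i\omega t})].
\]
The pair grazes once per period, at a nondegenerate minimum of its distance. All other pairs stay apart.

For nearby states define $\hat z_j=z_j+\int_0^\infty(c_j-1)e_j\,dt$, integrating along the force-free motion from the given state. By \eqref{polar},
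\[
\hat z_j=z_j+e_jH(c_j),\qquad H(1)=0,\qquad H'(1)=1/(2\mu-i\omega),
\]
with $H$ smooth. Without forces, $\hat z_j$ moves on a circle with velocity $e_j$. Let $\sigma-\delta$ be the least distance between $\hat z_1$ and $\hat z_2$ in this motion. Then $\delta$ is a smooth function of the state, constant between collisions.

At the reference contact its differential is $-n\cdot(d\hat z_1-d\hat z_2)$. Hence, near the reference solution, $\dot\delta=-(k+o(1))|F_1|$, where
\[
k=\sum_{j=1,2}(n\cdot e_j)\;n\cdot\frac{e_j}{2\mu-i\omega}=\frac{4\mu\cos^2\alpha}{4\mu^2+\omega^2}>0 .
\]
Also, $b=|c_1-1|+|c_2-1|$ obeys $\dot b\le-\mu b+2|F_1|$.

Start a period midway between two encounters, with a small $\delta=\delta_m>0$ and $b<\delta_m^{5/4}$. While $b\le\delta_m$, the overlap is $O(\delta_m)$, and by nondegeneracy it lasts for a time $O(\delta_m^{1/2})$. The impulse is thus $O(\delta_m^{3/2})$, which keeps $b=o(\delta_m)$ throughout the period. At its end,
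\[
\delta_{m+1}=\delta_m-O(\delta_m^{3/2})\in(0,\delta_m],\qquad
b\le e^{-2\pi\mu/\omega}\delta_m^{5/4}+O(\delta_m^{3/2})<\delta_{m+1}^{5/4}.
\]
A collision does occur, because the overlap at closest approach is at least $\delta-O(b)>0$.

The impulses sum to at most $2\delta_0/k$. For small $\delta_0$, all centers and phases therefore stay near their reference values, and the induction continues forever.
\end{proof}

Thus the mean time of the last collision is infinite for any initial distribution of full support. The residual collisions become arbitrarily weak, so a measured life time must involve a tolerance, as $T_r$ does.

\section{Driven synchronization}\label{sec:driven}

I return to the limit \eqref{limit} and add the force $f=\gamma\cos\omega t$ used in Ref.~\cite{Pik21}. There, life times independent of $N$ were observed at large amplitudes. In the present limit every $\gamma>0$ suffices.

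\begin{theorem}
Take isotropic data with $\EE|w_j|^2\le1$. In the limit \eqref{limit} followed by $N\to\infty$,
\[
\PP(T_r\le t)\to1\qquad\text{for every }\ t>\frac{2\sqrt{y_r}}{\gamma}+\frac1{2\omega}.
\]
If next $\gamma\to0$, then, in probability,
\begin{equation}\label{weak}
\gamma^{2/3}\,T_r\to\frac{2\pi}{3\sqrt3}\Big(\frac4\mu\Big)^{1/3}.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:av} and continuous dependence, $(p,S)$ converges to the solution of \eqref{avg} with $a=0$, $p_0=0$ and $0<S_0\le1$. Put $\zeta=pe^{-i\omega t}/\sqrt S$, so that $|\zeta|^2=y$. Then
\[
\dot\zeta=\mu S|\zeta|^2\zeta+\gamma S^{-1/2}e^{-i\omega t}\cos\omega t,\qquad
\dot v=2\mu(2|\zeta|^2+2-v).
\]
The second equation gives $S\le1$. Thus $\mathrm{Re}\,\zeta$ solves a linear equation with a nonnegative coefficient and a source at least $\gamma\cos^2\omega t$. Hence $\mathrm{Re}\,\zeta\ge\gamma(t/2-1/(4\omega))$, which proves the first statement.

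Now set $\zeta=\gamma^{1/3}\chi$ and $t=\gamma^{-2/3}s$. Then
\[
\chi'=\mu S|\chi|^2\chi+\tfrac12S^{-1/2}(1+e^{-2i\omega t}).
\]
While $|\chi|\le M$, we have $v=2+O(e^{-2\mu t})+O(\gamma^{2/3})$. The integral of $e^{-2i\omega t}$ over $s$ is $O(\gamma^{2/3})$. By Gronwall's lemma, $\chi$ converges in this range to the real solution of
\[
\chi'=\tfrac12\mu\chi^3+2^{-1/2},\qquad\chi(0)=0 .
\]
Its blow-up time, $\int_0^\infty d\chi/(\mu\chi^3/2+2^{-1/2})$, is the right side of \eqref{weak}.

Until $y$ reaches $y_r$, we have $1\le v\le\max(v_0,2y_r+2)$. Therefore $|\chi|'\ge c|\chi|^3-C$, with positive constants independent of $\gamma$. For large $M$, the rescaled time needed after $|\chi|=M$ is $O(M^{-2})$. Letting $M\to\infty$ proves \eqref{weak} for the averaged system. Applying this to levels slightly below and above $r$ proves it for the particles.
\end{proof}

\section{Conclusion}\label{sec:con}

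I have derived a spontaneous and permanent transition to synchrony from the deterministic equations of Ref.~\cite{Pik21}, without molecular chaos or a moment closure. For frequent collisions, the threshold is $q/S=2/N$ and the life time is given by \eqref{life}. A fraction $e^{-2}$ of large isotropic ensembles synchronizes in a time linear in $N$. For strong activity, disorder lasts at least exponentially long. The dependence of the life time on $N$ is therefore not universal in this model.

These life-time laws concern limits, with $N\to\infty$ taken afterwards. They do not establish the exponential fit at the simulated value $\mu=2$, and Theorem~\ref{th:exp} is only a lower bound. I have also not shown that states below the threshold eventually synchronize at small positive $L$. Their escape would be driven by fluctuations around \eqref{avg}, which ergodicity alone does not control.

\end{document}
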